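\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\osc}{osc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title[]{On Large Data Regularity and Uniqueness for Electroconvection in Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the critical model of electroconvection in porous media is globally well posed in critical Besov spaces for data of any size, that its bounded weak solutions are smooth, and that every $L^2$ datum has a global solution which is smooth at positive times. We also show that unbounded weak solutions can be singular, and that a logarithmic singularity of the datum can destroy uniqueness.
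\end{abstract}
\maketitle

\section{Introduction}

A charge density $\rho$ confined to a thin layer of fluid creates in that layer the electric field $-R\rho$, where $R=\na\La^{-1}$ and $\La=(-\Delta)^{1/2}$. The charge is moved by the fluid and conducted by the field, so that
\be\label{pde}
\pa_t\rho+u\cdot\na\rho+\La\rho=0
\ee
in $\R^2$. When the layer is porous, Darcy's law equates the velocity with the divergence-free part of the electric force,
\be\label{law}
u=U(\rho):=-\PP(\rho R\rho),
\ee
where $\PP$ is the Leray projector. The scaling $\rho(\lambda t,\lambda x)$ preserves the system and the $L^\infty$ norm, as it does for the critical SQG equation, whose global regularity was proved in \cite{CV,KNV}. For SQG the maximum principle bounds the velocity in BMO. For \eqref{law} it only bounds the mean oscillation of $u$ at scale $r$ by a multiple of $\log(1/r)$.

Abdo and Ignatova \cite{AI} constructed weak solutions of \eqref{pde}--\eqref{law} for data in $L^2\cap L^{2+\delta}$, and unique global analytic solutions for \emph{small} data in $\dot B^{2/p}_{p,1}(\R^2)$, $p<\infty$. Very recently Abdo, Constantin, Ignatova, Lin and Nguyen \cite{ACILN} proved global regularity on the torus for $C^1$ data of any size. They propagate moduli of continuity of the datum, and their bounds depend on $\|\na\rho_0\|_{L^\infty}$.

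In this paper we show that the equation creates regularity by itself. We remove the smallness assumption from the Besov space theory of \cite{AI} (Theorems \ref{besov} and \ref{analytic}). We prove that every weak solution which is bounded at positive times is smooth (Theorem \ref{regular}), and that every $\rho_0\in L^2$ has such a solution (Theorem \ref{exist}). This is the analogue for \eqref{pde}--\eqref{law} of the theorem of Caffarelli and Vasseur \cite{CV}. These results hold on the torus as well, where they extend existence from $C^1$ to $L^2$ data and uniqueness from $C^1$ to $\dot B^0_{\infty,1}$ data.

One would like to conclude that for $L^2$ data the weak solution is unique and smooth, with no further hypothesis. We prove that both assertions are false. There is a datum in $L^2\cap\dot B^{2/p}_{p,\infty}$, for all $p$, with a continuum of solutions that are smooth for $t>0$ and obey the energy equality (Theorem \ref{nonunique}). There are also weak solutions in the sense of \cite{AI} which obey the energy inequality and are not smooth (Theorem \ref{wild}). No external force is used. We do not settle uniqueness for data that are merely bounded.

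The main tool is an oscillation lemma for linear equations, in the spirit of \cite{CV,Si}, with a nearly optimal use of the size of the drift. A drift of mean oscillation $S$ reduces the oscillation of the solution by a fraction of order $1/(S\log S)$ per dyadic scale. In our problem $S$ grows at most linearly in the number of scales, and the divergence of $\sum 1/(k\log k)$ suffices. Divergence conditions of this kind appear for slightly supercritical SQG in \cite{DKSV}. Our quantity $S_k$ plays the role of the truncated frequency sum of \cite{ACILN}. The use of $\dot B^0_{\infty,1}$ follows the work \cite{AH} on SQG, and analyticity is obtained by Angenent's parameter trick \cite{An}. Theorem \ref{nonunique} follows the route from self-similar instability to nonuniqueness of \cite{JS,Vi,ABC}; see \cite{MeS} for forced SQG. Theorem \ref{wild} is proved by convex integration \cite{DS}. It uses moving concentrated blocks as in \cite{MoS}, one at a time as in \cite{BCK}, and a temporal corrector as in \cite{CL}.

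The plan is the following. Section \ref{prelim} contains notation and linear estimates. In section \ref{holdersec} we prove H\"older continuity of bounded weak solutions. Sections \ref{besovsec} and \ref{analsec} treat large data in Besov spaces, and section \ref{weaksec} treats weak solutions. The counterexamples are in sections \ref{nonsec} and \ref{wildsec}, and the torus is in section \ref{persec}. Three technical proofs are placed in appendices.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $B_r=B_r(0)$ for balls, $f_B$ for the average of $f$ on $B$, and $\osc$ for the essential oscillation. We let $H^\infty=\bigcap_mH^m$. Note that $\PP R=0$ and $\La=-\na\cdot R$. For a time interval $I$, the energy space $\V(I)$ has the norm
\[
\|f\|_{\V}=\|f\|_{L^\infty(I;L^2)}+\|\La^{1/2}f\|_{L^2(I;L^2)}.
\]
Let $J(f)=fU(f)$. The embedding $\dot H^{1/2}\subset L^4$ and the boundedness of $R$ on $L^3$ and of $\PP$ on $L^{3/2}$ give, with norms taken on $I\times\R^2$,
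\be\label{cubic}
\|f\|_{L^3}\le C\|f\|_{\V},\qquad \|J(f)-J(g)\|_{L^1}\le C\|f-g\|_{L^3}(\|f\|_{L^3}+\|g\|_{L^3})^2 .
\ee
The following definition is that of \cite{AI}.

\begin{defi}\label{weakdef}
A function $\rho\in\V([0,T])$ is a weak solution with datum $\rho_0\in L^2$ if
\[
(\rho(t)-\rho_0,\phi)=\int_0^t\big[(J(\rho),\na\phi)-(\La^{1/2}\rho,\La^{1/2}\phi)\big]ds
\]
for all $\phi\in H^{5/2}$ and a.e. $t\in[0,T]$.
\end{defi}

We always use the representative that is weakly continuous in $L^2$. The energy equality between times $s<t$ is
\be\label{energy}
\tfrac12\|\rho(t)\|_2^2+\int_s^t\|\La^{1/2}\rho\|_2^2=\tfrac12\|\rho(s)\|_2^2 .
\ee

Let $\Delta_jf=h_j*f$, $j\in\mathbb Z$, be the homogeneous dyadic blocks, with frequencies $2^{j-1}\le|\xi|\le\frac542^j$. We set $\B_p=\dot B^{2/p}_{p,1}$, so that $\|f\|_{\B_p}=\sum_j2^{2j/p}\|\Delta_jf\|_p$ and $\B_p\subset\B_\infty\subset L^\infty$. The operators $R$ and $\PP$ are bounded on homogeneous Besov spaces. For $s>0$,
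\be\label{product}
\|fg\|_{\dot B^s_{p,q}}\le C\|f\|_\infty\|g\|_{\dot B^s_{p,q}}+C\|g\|_\infty\|f\|_{\dot B^s_{p,q}},
\qquad
\|U(f)\|_{\dot B^s_{p,q}}\le C\|f\|_{\B_\infty}\|f\|_{\dot B^s_{p,q}} .
\ee
In particular $\B_p$ is an algebra for $p<\infty$ (see \cite{BCD}). As in \cite{AI}, the space $E_p$ has the norm
\[
\|f\|_{E_p}=\sum_j2^{2j/p}\big(\|\Delta_jf\|_{L^\infty(0,\infty;L^p)}+2^j\|\Delta_jf\|_{L^1(0,\infty;L^p)}\big).
\]

The kernel of $\La$ is $(2\pi)^{-1}|z|^{-3}$. If $k$ is even and integrable and $0\le k\le(2\pi)^{-1}|z|^{-3}$, then
\be\label{split}
\La_kf:=\La f-\|k\|_1f+k*f
\ee
also has a nonnegative kernel. By a smooth drift we mean a divergence-free field $b(t,x)$ which is bounded with all its derivatives. Let $P_k(t,s)$ be the solution operator of $\pa_t+b\cdot\na+\La_k$, and let $P=P_0$. These operators are given by probability kernels and are contractions on every $L^q$. Moreover
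\be\label{nash}
\|P(t,s)f\|_\infty\le C(t-s)^{-2/q}\|f\|_q,\qquad1\le q\le\infty,
\ee
with an absolute constant. This is Nash's argument \cite{Na}. The energy identity and the inequality $\|f\|_2^3\le C\|f\|_1\|\La^{1/2}f\|_2^2$ give the $L^1\to L^2$ bound, the adjoint equation gives the $L^2\to L^\infty$ bound, and one composes and interpolates.

The next two lemmas are of a standard type (see \cite{Li,BCD}). Short proofs are in Appendix \ref{appA}.

\begin{lem}\label{block}
Let $1\le p\le\infty$, let $b$ be a smooth drift or a divergence-free field in $L^1_{loc}(\B_q)$ with $q<\infty$, and let $\pa_tw+b\cdot\na w+\La w=f$. Then
\[
\|\Delta_jw(t)\|_p\le e^{-c2^j(t-s)}\|\Delta_jw(s)\|_p+\int_s^te^{-c2^j(t-t')}\|\Delta_jf-[\Delta_j,b\cdot\na]w\|_p\,dt' .
\]
\end{lem}

\begin{lem}\label{comm}
If $\na\cdot b=0$ and $1\le p<\infty$, then
\begin{align*}
\sum_j\|[\Delta_j,b\cdot\na]w\|_\infty&\le C\|b\|_{\dot B^{1/2}_{\infty,2}}\|w\|_{\dot B^{1/2}_{\infty,2}},\\
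\sum_j2^{2j/p}\|[\Delta_j,b\cdot\na]w\|_p&\le C\|\na b\|_{\B_\infty}\|w\|_{\B_p}
+C\min\big\{\|b\|_{\B_p}\|\na w\|_{\B_\infty},\|\na b\|_{\B_p}\|w\|_{\B_\infty}\big\}.
\end{align*}
\end{lem}

\section{H\"older Continuity of Bounded Weak Solutions}\label{holdersec}

For $q\ge2$ and $0<a<1$ we define
\[
N_{q,a}(f)=\sup_{\lambda\ge1}\lambda^{-a}\big((|f|^q)_{B_\lambda}\big)^{1/q},\qquad
[b]_q=\sup_xN_{q,1/4}\big(b(x+\cdot)-b_{B_1(x)}\big).
\]
Thus $[\cdot]_q$ is a translation invariant seminorm. We fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and we let $\chi_\lambda=\chi(\cdot/\lambda)$.

\begin{lem}\label{osclem}
There are absolute constants $\delta\in(0,\frac12]$ and $C$ with the following property. Let $q\ge8$ and $0<\tau\le\delta$, and let $b$ be a smooth drift with $\tau^{1-2/q}\sup_t[b(t)]_q\le\delta$. If $f\in L^\infty$ obeys $\osc_{B_\lambda(x)}f\le\Omega(1+\epsilon\lambda^{1/4})$ for all $x$ and all $\lambda\ge1$, then for all $x$
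\[
\osc_{B_1(x)}P(\tau,0)f\le\Omega\Big(1-\frac{\tau}{128}+C\epsilon\Big).
\]
\end{lem}

\textbf{Proof:} We may take $\Omega=1$ and $x=0$. Let $y'=b(t)_{B_1(y)}$ with $y(\tau)=0$. In the coordinates $x-y(t)$ the drift has zero average on $B_1$. Hence we may assume that $N_{q,1/4}(b(t))\le\delta\tau^{2/q-1}$ on $[0,\tau]$. For $\lambda\ge1$ we then have
\[
\|b\cdot\na\chi_\lambda\|_q\le C\lambda^{-1+1/4+2/q}\delta\tau^{2/q-1}\le C\lambda^{-1/2}\delta\tau^{2/q-1},\qquad\|\La\chi_\lambda\|_\infty\le C\lambda^{-1}.
\]
By Duhamel's formula and \eqref{nash}, if $\delta$ is small and $0\le s\le\tau$, then
\be\label{cutoff}
\|P(\tau,s)\chi_\lambda-\chi_\lambda\|_\infty=\Big\|\int_s^\tau P(\tau,t)(b\cdot\na\chi_\lambda+\La\chi_\lambda)dt\Big\|_\infty\le C\delta\lambda^{-1/2}\le\tfrac14\lambda^{-1/2}.
\ee

Let $c=\sup_{\lambda\ge1}(\sup_{B_\lambda}f-1-\epsilon\lambda^{1/4})$. The hypothesis gives $-\epsilon\lambda^{1/4}\le f-c\le1+\epsilon\lambda^{1/4}$ on $B_\lambda$. By truncation, $f=c+g+h$ with $0\le g\le1$ and
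\[
|h|\le2\epsilon\Big(1+\sum_{i\ge0}2^{i/4}(1-\chi_{2^i})\Big).
\]
By \eqref{cutoff}, $|P(\tau,0)h|\le C\epsilon$ on $B_1$.

Let $G(t)=P(t,0)g\in[0,1]$ and $k=(128\pi)^{-1}1_{B_4}$, so that $\|k\|_1=\frac18$. By \eqref{split},
\[
G(\tau)\ge\int_0^\tau e^{-(\tau-s)/8}P_k(\tau,s)(k*G(s))\,ds,\qquad k*G(s)\ge\frac{\chi}{128\pi}\int_{B_2}G(s).
\]
The operator $\La_k-\La$ has norm at most $\frac14$ on $L^\infty$, so $P_k(\tau,s)-P(\tau,s)$ has norm at most $\tau/4$. With \eqref{cutoff}, this gives $P_k(\tau,s)\chi\ge\frac12$ on $B_1$. Therefore
\[
\inf_{B_1}G(\tau)\ge\frac1{512\pi}\int_0^\tau\!\!\int_{B_2}G .
\]
The same holds for $1-G$. Adding the two inequalities gives $\osc_{B_1}G(\tau)\le1-\tau/128$. \qed

\medskip
We measure the electric field at scale $r$ by
\[
\Gamma_r(\rho)=\sup_x|(R\rho)_{B_r(x)}|.
\]
The Cauchy--Schwarz inequality gives $\Gamma_r(\rho)\le\|\rho\|_2/r$.

\begin{lem}\label{vel}
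Let $\rho\in L^2\cap L^\infty$ obey $\osc_{B_\lambda(x)}\rho\le\Omega\lambda^{1/8}$ for all $x$ and all $\lambda\ge1$. Then, for $q\ge2$ and with $C$ absolute,
\[
\Gamma_{1/2}(\rho)\le\Gamma_1(\rho)+C\Omega,\qquad[U(\rho)]_q\le Cq\Omega\,(\Gamma_1(\rho)+q\Omega).
\]
\end{lem}

\textbf{Proof:} Let $T$ be $R$ or $\PP$. Its norm on $L^q$ is at most $Cq$, and its kernel $k_T$ obeys $|\na k_T(z)|\le C|z|^{-3}$. For $f\in L^2\cap L^q$ and any constant $c$, the usual splitting
\be\label{cz}
Tf(x)=T\big((f-c)1_{B_{2\lambda}}\big)(x)+\int_{|y|>2\lambda}\big(k_T(x-y)-k_T(-y)\big)(f(y)-c)\,dy+\mathrm{const}
\ee
holds on $B_\lambda$. It shows that the $L^q$ mean oscillation of $Tf$ on $B_\lambda$ is at most $C_aq\lambda^aN_{q,a}(f-c)$. Comparing averages on successive dyadic balls, we obtain
\be\label{morrey}
N_{q,a}\big(Tf-(Tf)_{B_1}\big)\le C_aq\,N_{q,a}(f-c).
\ee
By translation we may work at $x=0$. Take $c=\rho_{B_1}$. Then \eqref{morrey} gives $N_{q,1/8}(R\rho-(R\rho)_{B_1})\le Cq\Omega$, and the case $q=2$ yields the first assertion. Since $\PP R=0$, we have $U(\rho)=-\PP((\rho-c)R\rho)$. Also
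\[
N_{q,1/4}((\rho-c)R\rho)\le\Omega N_{q,1/8}(R\rho)\le\Omega(\Gamma_1(\rho)+Cq\Omega).
\]
A second use of \eqref{morrey} gives the second assertion. \qed

\begin{lem}\label{enlem}
Let $\rho$ be a bounded weak solution on $I=[s,t]$ and let $u=U(\rho)$. If $w\in\V(I)$ is weakly continuous and $\pa_tw+\na\cdot(uw)+\La w=f\in L^1(I;L^2)$, then
\[
\tfrac12\|w(t)\|_2^2+\int_s^t\|\La^{1/2}w\|_2^2=\tfrac12\|w(s)\|_2^2+\int_s^t(f,w).
\]
\end{lem}

\textbf{Proof:} We apply Lemma \ref{vel} to dilations of $\rho$ with $\Omega=2\|\rho\|_\infty$. For $r\le\frac12$, it shows first that $\Gamma_r(\rho)\le C\log(1/r)$. It shows next that the $L^2$ mean oscillation of $u$ on balls of radius $r$ is at most $C\log(1/r)$, uniformly in space and time.

Let a subscript $r$ denote mollification in space at scale $r$. As in \cite{CET}, the function $w_r$ obeys the desired identity, with $f_r$ in place of $f$, up to the error
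\[
\mathcal E_r=\int_s^t\!\!\int\big((uw)_r-u_rw_r\big)\cdot\na w_r .
\]
Let $d_r(x)^2$ be the average of $|w-w(x)|^2$ on $B_r(x)$. Then $|\na w_r|\le Cd_r/r$, and
\[
|(uw)_r-u_rw_r|(x)=\big|\big((u-u_{B_r(x)})(w-w_r(x))\big)_r(x)\big|\le C\log(1/r)\,d_r(x).
\]
Thus $|\mathcal E_r|\le C\log(1/r)D(r)$ with $D(r)=r^{-1}\|d_r\|^2_{L^2(I\times\R^2)}$. By Fubini's theorem,
\[
\int_0^\infty D(r)\frac{dr}r=C\|\La^{1/2}w\|^2_{L^2(I;L^2)}<\infty .
\]
Since $\int_0^{1/2}dr/(r\log(1/r))=\infty$, the error tends to zero along a sequence $r\to0$. \qed

\begin{thm}\label{holder}
For every $M>0$ there are $\gamma\in(0,1)$ and $H>0$ with the following property. Let $\rho$ be a weak solution on $[t-r,t]$, and suppose that $\|\rho\|_\infty\le M$ and $\Gamma_r(\rho)\le M$ on this interval. Then for all $x,y$
\[
|\rho(t,x)-\rho(t,y)|\le H\big(|x-y|/r\big)^\gamma .
\]
\end{thm}

\textbf{Proof:} By scaling we take $t=r=1$, and we may assume $M\ge e^8$. Let $\epsilon,\beta\in(0,1)$ be small numbers to be chosen. We set $\Omega_k=2M$ for $k\le0$, and for $k\ge0$ we define
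\[
S_k=\sum_{i=0}^k\Omega_i,\qquad\tau_k=\frac{\beta}{S_k\log S_k},\qquad\eta_k=\epsilon\tau_k,\qquad\Omega_{k+1}=e^{-\eta_k}\Omega_k .
\]

\textit{Step 1. The sequence $\Omega_k$.} We have
\[
\log\log S_{k+1}-\log\log S_k\le\frac{\Omega_k}{S_k\log S_k}=\frac{\eta_k\Omega_k}{\epsilon\beta}\le\frac{2(\Omega_k-\Omega_{k+1})}{\epsilon\beta}.
\]
Hence $S_k$ is bounded, $\eta_k$ is bounded below, and $\Omega_k$ decays geometrically.

Since $\Omega_k$ is nonincreasing, $S_k\le(1+i)S_{k-i}$ for $0\le i\le k$. Therefore $\eta_{k-i}\le(1+i)^2\eta_k$. Also $\eta_k\le\frac18\log2$. It follows that for all $i,k\ge0$
\be\label{slow}
\Omega_{k-i}\le2^{i/8}\Omega_k,\qquad\Omega_{k-i}\le\big(1+2^{i/8}(1+i)^3\eta_k\big)\Omega_k\le(1+C2^{i/4}\eta_k)\Omega_k .
\ee

\textit{Step 2. Induction.} It remains to prove that, for all $k\ge0$,
\be\label{induct}
\osc_{B_{2^{-k}}(x)}\rho(t)\le\Omega_k\qquad\text{for all }x\in\R^2,\ t\in[1-2^{-k},1].
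\ee
This is clear for $k=0$, and balls of larger radius obey the same bound $2M$. Assume \eqref{induct} up to the index $k$. By \eqref{slow} and Lemma \ref{vel}, applied at the scales $1,\frac12,\dots,2^{-k}$, we have $\Gamma_{2^{-k}}(\rho)\le CS_k$ on $[1-2^{-k},1]$.

Fix $t\in[1-2^{-k-1},1]$. We rescale space and time by $2^k$, so that $[t-2^{-k}\tau_k,t]$ becomes $[0,\tau_k]$. By \eqref{slow} the rescaled solution, still called $\rho$, obeys
\[
\osc_{B_\lambda(x)}\rho\le\Omega_k\min\{2\lambda^{1/8},\,1+C\eta_k\lambda^{1/4}\}\quad(\lambda\ge1),\qquad\Gamma_1(\rho)\le CS_k
\]
on $[0,\tau_k]$. Take $q=\log S_k\ge8$. Lemma \ref{vel} gives $[u]_q\le CM^2S_k\log S_k$. Moreover $\tau_k^{-2/q}\le e^4\beta^{-1/4}$. Thus
\[
\tau_k^{1-2/q}[u]_q\le CM^2\beta^{3/4}\le\delta\quad\text{and}\quad\tau_k\le\delta,
\]
if $\beta$ is small in terms of $M$.

Let $b_n$ be space-time mollifications of $u1_{[0,\tau_k]}$. They are smooth drifts, they obey the same bound on $[\cdot]_q$ by convexity, and they converge to $u$ in $L^2_{t,x}$. Let $\theta_n$ solve the linear equation with drift $b_n$ and datum $\rho(0)$. This sequence is bounded in $\V$ and weakly equicontinuous in time. A subsequence converges, weakly in $L^2$ at every time, to a solution $\theta\in\V$ of the linear equation with drift $u$. Lemma \ref{enlem}, applied to $\rho-\theta$, gives $\theta=\rho$. The conclusion of Lemma \ref{osclem} for $\theta_n$ passes to weak limits. Hence
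\[
\osc_{B_1(x)}\rho(\tau_k)\le\Omega_k\Big(1-\frac{\tau_k}{128}+C\epsilon\tau_k\Big)\le\Omega_k(1-\eta_k)\le\Omega_{k+1},
\]
if $\epsilon$ is a small absolute constant. This proves \eqref{induct} for $k+1$. \qed

\section{Global Solutions in Besov Spaces for Arbitrary Initial Data}\label{besovsec}

We begin with a bound for smooth solutions that is uniform in time. We write
\[
a_j=\|\Delta_j\rho\|_\infty,\qquad X=\sum_ja_j,\qquad Y=\sum_j2^ja_j,\qquad Z^2=\sum_j2^ja_j^2 .
\]

\begin{prop}\label{apriori}
Every $\rho_0\in H^\infty$ has a solution in $C^\infty([0,\infty);H^\infty)$. If $\rho_0$ ranges over a set $\mathcal K\subset H^\infty$ which is relatively compact in $\B_\infty$, then
\[
\sup_{t\ge0}X(t)+\int_0^\infty Y\,dt\le C_{\mathcal K}.
\]
\end{prop}

\textbf{Proof:} The energy method gives a local solution in $H^2$ \cite[Theorem 2]{AI}. By \eqref{product} we have $\|\na u\|_\infty\le CXY$ and $\|u\|_{H^m}\le CX\|\rho\|_{H^m}$. The usual commutator estimate then gives $\frac d{dt}\|\rho\|_{H^m}\le C_mXY\|\rho\|_{H^m}$. So the solution stays in $H^\infty$ and continues as long as $\int XY$ is finite. We work on its maximal interval, with constants that depend only on $\mathcal K$.

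\textit{Step 1. Short times.} By Lemma \ref{comm} and \eqref{product}, $\sum_j\|[\Delta_j,u\cdot\na]\rho\|_\infty\le CXZ^2$. Lemma \ref{block} gives
\be\label{XY}
X(t)+c\int_s^tY\le X(s)+C\int_s^tXZ^2 .
\ee
Let $\zeta(t)=\|Z\|_{L^2(0,t)}$. Gronwall's lemma yields $X(t)+c\int_0^tY\le X(0)e^{C\zeta(t)^2}$. Using Lemma \ref{block} again,
\[
\zeta(t)\le\sum_j2^{j/2}\|a_j\|_{L^2(0,t)}\le C\sum_j\min(1,2^jt)^{1/2}a_j(0)+Ce^{C\zeta(t)^2}\zeta(t)^2 .
\]
The last sum tends to zero as $t\to0$, uniformly on $\mathcal K$. By continuity there is $t_0>0$, depending only on $\mathcal K$, with $\zeta\le1$ on $[0,t_0]$. Thus the solution exists beyond $t_0$, and $X(t)+\int_0^tY\le C$ for $t\le t_0$.

\textit{Step 2. Low frequencies.} Let $M(t)=\|\rho(t)\|_\infty\le X(0)$. Given $\epsilon>0$, choose a finite $\epsilon$-net of $\mathcal K$ in $L^\infty$ made of $L^2$ functions. Since $\rho(t)=P(t,0)\rho_0$ with drift $u$, \eqref{nash} gives $M(t)\le\epsilon+C_\epsilon/t$.

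Let $L(t)=\sum_{2^jt\le1}a_j(t)$. Because $R\Delta_j\rho=\na\La^{-1}\Delta_j\rho$, the divergence theorem gives
\be\label{field}
\Gamma_r(\rho(t))\le C\sum_j\min\{1,(2^jr)^{-1}\}a_j(t)\le C(L(t)+M(t))\qquad\text{for }r\ge t/2 .
\ee
Fix $j$, and let $r=2^{-j}$ and $\bar u(x)=u_{B_r(x)}$. Then
\[
(\pa_t+\bar u\cdot\na+\La)\Delta_j\rho=-\int\na h_j(x-y)\cdot(u(y)-\bar u(x))\rho(y)\,dy .
\]
By Lemma \ref{vel} at scale $r$, with $q=2$, the right side is bounded by $C2^jM^2(\Gamma_r(\rho)+M)$. For $2^jt\le1$, the maximum principle and \eqref{field} give $a_j(t)\le a_j(0)+C2^j\int_0^tM^2(L+M)$. Summing over these $j$,
\[
L(t)\le X(0)+\frac Ct\int_0^tM^2(L+M)\,ds .
\]
Choose $t_1\ge t_0$ with $CM^2\le\frac12$ for $t\ge t_1$. The function $L$ is bounded on $[0,t_0]$ by Step 1, and on $[t_0,t_1]$ by Gronwall's lemma. For $t\ge t_1$ we have $L(t)\le C+\frac12\sup_{s\le t}L(s)$. Hence $L\le C$ at all times.

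\textit{Step 3. High frequencies.} By \eqref{field}, Theorem \ref{holder} applies on $[t/2,t]$ with $r=t/2$. It gives $a_j(t)\le C(2^jt)^{-\gamma}$. Together with the bound on $L$, this yields $X\le C$. For $t\ge t_0$ and any integer $n$,
\[
Z^2\le C2^n+C(2^nt_0)^{-\gamma}Y .
\]
Taking $n$ large in \eqref{XY}, we get $\int_0^tY\le C(1+t)$, so the solution is global. Finally $Z^2\le CMY$, and $M(t)\to0$ uniformly on $\mathcal K$. After a fixed time the last term of \eqref{XY} is therefore absorbed by the left side, and $\int_0^\infty Y\le C$. \qed

\begin{thm}\label{besov}
Let $1\le p<\infty$ and let $\rho_0\in\dot B^{2/p}_{p,1}(\R^2)$ be arbitrary. Then \eqref{pde}--\eqref{law} has a unique global solution $\rho\in E_p$ with datum $\rho_0$.
\end{thm}

\textbf{Proof:} Let $w\in E_p$, let $b\in L^\infty(\B_p)$ be divergence-free, and suppose that
\[
\|\pa_tw+b\cdot\na w+\La w-f\|_{\B_p}\le g(t)\|w\|_{\B_p}.
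\]
Lemmas \ref{block} and \ref{comm} and Gronwall's lemma give
\be\label{linear}
\|w\|_{E_p}\le C\big(\|w(0)\|_{\B_p}+\|f\|_{L^1(\B_p)}\big)\exp\Big(C\int_0^\infty(\|\na b\|_{\B_p}+g)\,dt\Big).
\ee
Let $\rho^1,\rho^2\in E_p$ be solutions. Their difference obeys
\[
\pa_tw+U(\rho^1)\cdot\na w+\La w=-(U(\rho^1)-U(\rho^2))\cdot\na\rho^2 .
\]
Since $\B_p$ is an algebra, \eqref{linear} yields
\be\label{stab}
\|\rho^1-\rho^2\|_{E_p}\le C\|\rho^1(0)-\rho^2(0)\|_{\B_p}\exp\big(C\|\rho^1\|_{E_p}^2+C\|\rho^2\|_{E_p}^2\big).
\ee
This proves uniqueness.

For existence, let $\rho_0^n$ be Schwartz functions converging to $\rho_0$ in $\B_p$, and let $\rho^n$ be the solutions given by Proposition \ref{apriori}. Differentiating the equation and using the $L^1$ contraction property, we see that all space derivatives of $\rho^n$ are in $L^\infty_{loc}(L^1)$. Thus the $E_p$ norm of $\rho^n$ on bounded time intervals is finite. By Lemma \ref{comm} and \eqref{product},
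\[
\sum_j2^{2j/p}\|[\Delta_j,u^n\cdot\na]\rho^n\|_p\le CX_nY_n\|\rho^n\|_{\B_p}.
\]
Hence $\|\rho^n\|_{E_p}\le C\|\rho^n_0\|_{\B_p}\exp(C\int_0^\infty X_nY_n)$. The data form a relatively compact subset of $\B_\infty$, so the right side is bounded by Proposition \ref{apriori}. By \eqref{stab}, $\rho^n$ converges in $E_p$. The limit is a solution because $\rho\mapsto U(\rho)\cdot\na\rho$ is continuous from $E_p$ to $L^1(\B_p)$. \qed

\section{Analyticity of Solutions for Arbitrary Initial Data}\label{analsec}

\begin{thm}\label{analytic}
For each solution $\rho$ of Theorem \ref{besov} there is a constant $C$ such that
\be\label{gevrey}
\|t^{|\beta|}\pa_x^\beta\rho\|_{E_p}\le C^{|\beta|+1}\beta!
\ee
for all multi-indices $\beta$. Thus $\rho$ is smooth and analytic in space for $t>0$. If $1<p<\infty$, then $e^{\alpha t\La_1}\rho\in E_p$ for some $\alpha>0$ depending on $\rho_0$, where $\La_1$ has the symbol $|\xi_1|+|\xi_2|$.
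\end{thm}

\textbf{Proof:} Let $\mathcal E$ be the Banach space of $w\in E_p$ with $\pa_tw\in L^1(0,\infty;\B_p)$. The map
\[
\mathcal F(w,a)=\big(\pa_tw+(U(w)-a)\cdot\na w+\La w,\ w(0)-\rho_0\big)
\]
is a continuous polynomial from $\mathcal E\times\R^2$ to $L^1(\B_p)\times\B_p$, and $\mathcal F(\rho,0)=0$. Its derivative in $w$ at $(\rho,0)$ is the case $\sigma=1$ of
\[
w\mapsto\big(\pa_tw+\La w+\sigma U(\rho)\cdot\na w+\sigma(U'(\rho)w)\cdot\na\rho,\ w(0)\big).
\]
By \eqref{linear} these operators are bounded below, uniformly for $\sigma\in[0,1]$. The operator with $\sigma=0$ is invertible, so all of them are, by the method of continuity.

The analytic implicit function theorem gives a real analytic map $a\mapsto w_a\in\mathcal E$ near $a=0$ with $\mathcal F(w_a,a)=0$. The function $w_a(t,x-at)$ is a solution in $E_p$ with datum $\rho_0$. By uniqueness, $w_a(t,x)=\rho(t,x+at)$. The Taylor coefficients at $a=0$ are $t^{|\beta|}\pa_x^\beta\rho/\beta!$, and \eqref{gevrey} follows. Smoothness in time follows from the equation.

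Finally $\La_1=\mathsf H_1\pa_1+\mathsf H_2\pa_2$, where the directional Hilbert transforms $\mathsf H_i$ are bounded on $L^p$ for $1<p<\infty$. Hence $\|(t\La_1)^n\rho\|_{E_p}\le C^{n+1}n!$, and we sum the exponential series. \qed

\section{Regularity and Existence of Weak Solutions}\label{weaksec}

\begin{thm}\label{regular}
\textup{(i)} If $\rho_0\in L^2\cap\dot B^0_{\infty,1}$, then on each $[0,T]$ there is exactly one bounded weak solution.

\textup{(ii)} Let $\rho$ be any weak solution on $[0,T]$ which is bounded on $(t_0,T)\times\R^2$ for every $t_0>0$. Then $\rho\in C^\infty((0,T]\times\R^2)$, $\rho(t)$ is real analytic for $t>0$, and \eqref{energy} holds for $0<s<t\le T$.
\end{thm}

\textbf{Proof:} (i) Let $\rho^n$ be smooth solutions whose data converge to $\rho_0$ in $L^2\cap\B_\infty$. Let $\rho$ be any bounded weak solution, and let $w=\rho-\rho^n$. Then
\[
\pa_tw+\na\cdot(uw)+\La w=\PP(\rho Rw+wR\rho^n)\cdot\na\rho^n .
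\]
The right side has $L^2$ norm at most $C(\|\rho\|_\infty+X_n)Y_n\|w\|_2$. Lemma \ref{enlem}, Proposition \ref{apriori} and Gronwall's lemma give
\[
\|\rho-\rho^n\|_{\V}\le C\|\rho(0)-\rho_0^n\|_2,
\]
where $C$ depends on the bound for $\rho$ but not on $n$. Taking $\rho=\rho^m$, we see that $\rho^n$ converges in $\V$. By \eqref{cubic} the limit is a bounded weak solution. The same inequality shows that every bounded weak solution with datum $\rho_0$ equals this limit. If also $\rho_0\in\B_p$ with $p<\infty$, we may choose Schwartz data converging in $L^2\cap\B_p$. Then the limit is the solution of Theorem \ref{besov}.

(ii) Fix $t_0\in(0,T)$. Since $\Gamma_r(\rho)\le\|\rho\|_2/r$, Theorem \ref{holder} with $r=t_0/2$ gives $\rho(t_0)\in C^\gamma$ for some $\gamma>0$. By interpolation with $L^2$,
\[
\|\Delta_j\rho(t_0)\|_p\le C\min\{1,2^{-j\gamma(1-2/p)}\}\qquad(p\ge2).
\]
So $\rho(t_0)\in\B_p$ for large finite $p$. By (i), from time $t_0$ on $\rho$ is the solution of Theorem \ref{besov}, and Theorem \ref{analytic} applies. The energy equality follows from Lemma \ref{enlem}. \qed

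\begin{thm}\label{exist}
For every $\rho_0\in L^2(\R^2)$ there is a global weak solution $\rho\in C([0,\infty);L^2)$ which is smooth and analytic in space for $t>0$, obeys $\|\rho(t)\|_\infty\le Ct^{-1}\|\rho_0\|_2$, and obeys \eqref{energy} for all $0\le s<t$. Moreover, any sequence of smooth solutions whose data converge to $\rho_0$ in $L^2$ has a subsequence that converges to such a solution, weakly in $L^2$ at each time.
\end{thm}

\textbf{Proof:} Let $\rho^n$ be such a sequence, as given by Proposition \ref{apriori}. It is bounded in $\V$, and $\|\rho^n(t)\|_\infty\le Ct^{-1}\|\rho^n_0\|_2$ by \eqref{nash}. For each $t_0>0$, $\pa_t\rho^n$ is bounded in $L^\infty(t_0,\infty;H^{-5/2})$. By the Aubin--Lions lemma, a subsequence converges to some $\rho\in\V$, strongly in $L^2_{loc}((0,\infty)\times\R^2)$ and weakly in $L^2$ at each time.

On $[t_0,T]\times\R^2$ we have $R\rho^n\rightharpoonup R\rho$ in $L^2$, and $\rho^nR\rho^n$ is bounded in $L^2$. Hence $\rho^nR\rho^n\rightharpoonup\rho R\rho$ and $U(\rho^n)\rightharpoonup U(\rho)$ in $L^2$, and $J(\rho^n)\to J(\rho)$ in distributions.

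Near $t=0$, let $f$ be a Schwartz function. We write $\rho^n=P^n(t,0)f+P^n(t,0)(\rho_0^n-f)$, where $P^n$ has drift $U(\rho^n)$. By \eqref{cubic},
\[
\int_0^{t_0}\|J(\rho^n)\|_1\,dt\le Ct_0\|f\|_3^3+C\|\rho_0^n-f\|_2^3 .
\]
This is small, uniformly for large $n$, if $f$ is close to $\rho_0$ and then $t_0$ is small. So $\rho$ is a weak solution, and Theorem \ref{regular} applies to it. Weak continuity and $\|\rho(t)\|_2\le\|\rho_0\|_2$ give strong continuity at $t=0$. Therefore \eqref{energy} extends to $s=0$, and it gives strong continuity at all times. \qed

\section{Nonuniqueness of Smooth Solutions}\label{nonsec}

In this section we show that uniqueness fails when $\dot B^{2/p}_{p,1}$ is replaced by $\dot B^{2/p}_{p,\infty}$.

\begin{thm}\label{nonunique}
There is a positive radial function $\rho_0$, which belongs to $L^p(\R^2)\cap\dot B^{2/p}_{p,\infty}(\R^2)$ for all $1\le p<\infty$, and which has a continuum of distinct solutions with all the properties stated in Theorem \ref{exist}.
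\end{thm}

We first describe the datum. For $t>0$ let
\[
d=\sqrt{t^2+|x|^2},\qquad p_t=\frac t{2\pi d^3},\qquad\ell=-\log\frac{t+d}{2t},\qquad e=-\frac x{t+d},
\]
so that $p_t$ is the Poisson kernel and $\na\ell=e/d$. For a large constant $A$ we set
\[
\bar\rho(t)=2\pi A\int_0^1\!\!\int_0^1p_{t+s+s'}\,ds\,ds',\qquad\rho_0=\bar\rho(0).
\]
Then $\bar\rho(t)=e^{-t\La}\rho_0$. Since $\bar\rho R\bar\rho$ is a radial field, it is a gradient. Hence $U(\bar\rho)=0$, and $\bar\rho$ is a solution. We have $\pa_t^2\log(t+d)=-2\pi p_t$ and $\pa_t^2e=\na(1/d)=2\pi Rp_t$. With $(c_0,c_1,c_2)=(1,-2,1)$, it follows that
\be\label{diff}
\bar\rho(t)=A\sum_ic_i\ell(t+i)+\mathrm{const}(t),\qquad R\bar\rho(t)=A\sum_ic_ie(t+i).
\ee
The function $\rho_0$ behaves like $A\log(1/|x|)$ at the origin and is $O(|x|^{-3})$ at infinity. The bound $\|\Delta_jp_t\|_p\le C2^{2j-2j/p}e^{-c2^jt}$ gives $\rho_0\in\dot B^{2/p}_{p,\infty}$. The Fourier transform gives $\|\bar\rho(t)\|_{H^4}\le Ct^{-3}$ for $t\le1$.

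We define
\[
D(t)w=\PP\big(we(t)+\ell(t)Rw\big),\qquad K(t)w=\na\ell(t)\cdot D(t)w .
\]
We have $|e|+|\ell|\le C(|x|/t)^{1/2}$ and $|\na\ell|\le(t|x|)^{-1/2}$. The projector $\PP$ is bounded on $L^2(|x|^{-1}dx)$, because $|x|^{-1}$ is an $A_2$ weight \cite[Chapter V]{St}. Therefore
\be\label{weighted}
\||x|^{-1/2}D(t)w\|_2\le Ct^{-1/2}\|w\|_2,\qquad\|\na\ell(t')\cdot D(t)w\|_2\le C(tt')^{-1/2}\|w\|_2 .
\ee
The next lemma is proved in Appendix \ref{appB}.

\begin{lem}\label{unstable}
If $A$ is large enough, there is $a\ge45$ with the following properties. The solution operator of $\pa_t+\La-A^2K(t)$ from time $s$ to time $t\ge s$ has norm at most $C(t/s)^{a+1/4}$ on $L^2$. This linear equation has a real solution $\theta(t)\in H^\infty$, $t>0$, with $\|\theta(t)\|_2=t^a$ and $\|\theta(t)\|_{H^3}\le Ct^{a-3}$ for $t\le1$.
\end{lem}

\textbf{Proof of Theorem \ref{nonunique}:} Let $\sigma\in[0,1]$ and $0<s<1$. Let $\bar\rho+w$ be the global smooth solution with $w(s)=\sigma\theta(s)$, and let $u=U(\bar\rho+w)$. Consider an interval $[s,t_*]\subset(0,1]$ on which
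\be\label{boot}
\|w(t)\|_2\le2t^a,\qquad\|w(t)\|_{H^3}\le1 .
\ee
On it $\|u\|_{H^3}\le Ct^{-3}\|w\|_{H^3}$. The equation $\pa_tw+u\cdot\na w+\La w=-u\cdot\na\bar\rho$ gives
\[
\frac d{dt}\|w\|_{H^3}^2+2\|\La^{1/2}w\|_{H^3}^2\le Ct^{-6}\|w\|_{H^3}^2\le\|\La^{1/2}w\|_{H^3}^2+Ct^{-42}\|w\|_2^2,
\]
where we split frequencies at $|\xi|=Ct^{-6}$. Hence $\|w(t)\|_{H^3}\le Ct^{a-21}$.

By \eqref{diff} and $\PP R=0$, we have $\pa_tw+\La w-A^2K(t)w=f$, where
\[
f=A^2\sum_{(i,j)\ne(0,0)}c_ic_j\na\ell(t+i)\cdot D(t+j)w+\na\bar\rho\cdot\PP(wRw)-u\cdot\na w .
\]
By \eqref{weighted} and $a\ge45$,
\[
\|f\|_2\le Ct^{-1/2}\|w\|_2+Ct^{-3}\|w\|_{H^3}^2\le Ct^{a-1/2}.
\]
Duhamel's formula and Lemma \ref{unstable} give
\be\label{close}
\|w(t)-\sigma\theta(t)\|_2\le C\int_s^t(t/t')^{a+1/4}(t')^{a-1/2}dt'\le Ct^{a+1/2}.
\ee
For small times these bounds strictly improve \eqref{boot}. So there is $T>0$, independent of $s$ and $\sigma$, such that \eqref{close} holds on $[s,T]$ whenever $s<T$.

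As $s\to0$, the data $\bar\rho(s)+\sigma\theta(s)$ converge to $\rho_0$ in $L^2$. Theorem \ref{exist}, applied to the time translates of these solutions, gives a solution $\rho^\sigma$ with datum $\rho_0$ and
\[
\|\rho^\sigma(t)-\bar\rho(t)-\sigma\theta(t)\|_2\le Ct^{a+1/2}\qquad(0<t<T).
\]
Since $\|\theta(t)\|_2=t^a$, the solutions $\rho^\sigma$ are distinct. \qed

\section{Singular Weak Solutions}\label{wildsec}

We now show that boundedness cannot be dropped from Theorem \ref{regular}. The construction rests on the following proposition, proved in Appendix \ref{appC}.

\begin{prop}\label{hprin}
Let $I$ be a compact interval. Let $\bar\rho\in C(I;L^2)\cap\V(I)$ and $Q\in L^1(I\times\R^2;\R^2)$ obey
\be\label{relaxed}
\pa_t\bar\rho+\na\cdot(J(\bar\rho)+Q)+\La\bar\rho=0 .
\ee
Then there is a weak solution $\rho\in C(I;L^2)$, equal to $\bar\rho$ at both endpoints of $I$, such that $\|\rho-\bar\rho\|_{\V}\le C\|Q\|_{L^1}^{1/3}$ with $C$ absolute.
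\end{prop}

\begin{thm}\label{wild}
\textup{(i)} There is a nonzero weak solution $\rho\in C([0,\infty);L^2)$ with $\rho_0=0$.

\textup{(ii)} There are $\rho_0\in L^2\cap C^{1/5}$ and a weak solution $\rho\in C([0,\infty);L^2)$ with this datum such that
\be\label{ineq}
\tfrac12\|\rho(t)\|_2^2+\int_0^t\|\La^{1/2}\rho\|_2^2\le\tfrac12\|\rho_0\|_2^2\qquad\text{for all }t\ge0,
\ee
and such that, for some $0<t_2<t_1$, $\rho$ is neither bounded nor $C^1$ on $[t_2,t_1]\times\R^2$.
\end{thm}

\textbf{Proof:} Let $f,g$ be Schwartz functions with Fourier support away from the origin, and write $f-g=\na\cdot G$ with $G\in L^1$. The linear interpolation $\bar\rho$ from $f$ to $g$ on $I$ obeys \eqref{relaxed} with $Q=G/|I|+R\bar\rho-J(\bar\rho)$. Note that $\|Q\|_{L^1}\to\|G\|_1$ as $|I|\to0$. By Proposition \ref{hprin}, some weak solution goes from $f$ to $g$. Going from $0$ to a nonzero function and back to $0$ proves (i).

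For (ii), take a real $\phi$ with $\hat\phi\in C_c^\infty(B_1)$ and $\|\phi\|_2^2=2$. For large $\mu$ let
\[
b_n=2^{-n}\phi(x)\cos(\mu2^{5n}x_1),\qquad f_n=\sum_{k=1}^nb_k,\qquad f_0=0,\qquad\rho_0=\sum_{k\ge1}b_k .
\]
The $b_n$ are orthogonal, $\|b_n\|_2=2^{-n}$, and $\rho_0\in C^{1/5}$. Also $b_n=\pa_1G_n$ with $\|G_n\|_1\le C\mu^{-1}2^{-6n}$.

Choose $t_n\downarrow0$, and on $I_n=[t_{n+1},t_n]$ let $\bar\rho$ interpolate linearly from $f_n$ to $f_{n-1}$. If the intervals are short enough, Proposition \ref{hprin} gives weak solutions $\rho$ on $I_n$ with the same end values and with
\[
\|\rho-\bar\rho\|_{\V(I_n)}+\|\La^{1/2}\bar\rho\|_{L^2(I_n;L^2)}\le C\mu^{-1/3}4^{-n}.
\]
We glue them, and we set $\rho=0$ for $t\ge t_1$. This is a weak solution in $C([0,\infty);L^2)$ with datum $\rho_0$. For $t\in I_n$, the left side of \eqref{ineq} is at most $\frac12\|f_n\|_2^2+C\mu^{-1/3}4^{-n}$, while $\|\rho_0\|_2^2=\|f_n\|_2^2+\frac134^{-n}$. So \eqref{ineq} holds for large $\mu$.

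On $I_1$ the energy drops by $\frac18$ and the dissipation is $O(\mu^{-2/3})$, so \eqref{energy} fails there. By Lemma \ref{enlem}, $\rho$ is unbounded on $I_1\times\R^2$. Suppose it were $C^1$ there. We could then test the equation with $\psi'(\rho)\chi_\lambda$, where $\psi'(s)=N\tanh(s/N)$ and $\psi(0)=0$. The transport term would be $\iint\psi(\rho)u\cdot\na\chi_\lambda$. It tends to zero as $\lambda\to\infty$, because $|\psi(\rho)u|\le N|J(\rho)|\in L^1$. Moreover $\psi'(\rho)\chi_\lambda$ is bounded in $L^2(I_1;H^{1/2})$, uniformly in $\lambda\ge1$ and $N$. Letting $\lambda\to\infty$ and then $N\to\infty$ would give \eqref{energy} on $I_1$, a contradiction. \qed

\section{Periodic Case}\label{persec}

\begin{thm}
Theorems \ref{holder}--\ref{exist} hold on $\mathbb T^2$ for solutions of zero mean. In particular, every $\rho_0\in L^2(\mathbb T^2)$ of zero mean has a global solution which is smooth and analytic in space for $t>0$. If $\rho_0\in\dot B^0_{\infty,1}(\mathbb T^2)$, the bounded weak solution is unique.
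\end{thm}

\textbf{Proof:} We regard periodic functions as functions on $\R^2$. The kernel of $\La$ is the same, and Lemma \ref{osclem} applies without change, since it assumes no decay. Formula \eqref{cz} holds for trigonometric polynomials, and by density for periodic $f\in L^q_{loc}$. So Lemma \ref{vel} holds with constants independent of the period, and rescaling is harmless.

Nash's inequality holds on $\mathbb T^2$ for functions of zero mean. It gives $\|P(t,s)f\|_\infty\le C(t-s)^{-1}\|f\|_{L^2(\mathbb T^2)}$ for such $f$, which is the only case of \eqref{nash} used outside Lemma \ref{osclem}. The bound $\Gamma_r(\rho)\le C\|\rho\|_{L^2(\mathbb T^2)}/r$ holds for $r\le1$, which suffices. In all remaining arguments we take norms over one period, and we replace Schwartz functions by trigonometric polynomials of zero mean. \qed

\appendix

\section{Proofs of Lemmas \ref{block} and \ref{comm}}\label{appA}

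Choose a nonzero even Schwartz function $k_0$ with $0\le k_0\le(2\pi)^{-1}|z|^{-3}$ and with $\hat k_0$ supported in $B_{1/4}$. Let $k=2^{3j}k_0(2^j\cdot)$. Then $k*\Delta_jw=0$ and $\|k\|_1=c2^j$. By \eqref{split},
\[
(\pa_t+b\cdot\na+\La_k+c2^j)\Delta_jw=\Delta_jf-[\Delta_j,b\cdot\na]w .
\]
Since $P_k$ is a contraction on $L^p$, Lemma \ref{block} follows for smooth drifts. In the other case we approximate $b$ on the left side by smooth drifts $b_n$ in $L^1_{loc}(L^\infty)$. The error $(b_n-b)\cdot\na\Delta_jw$ tends to zero in $L^1_{loc}(L^p)$.

For Lemma \ref{comm}, let $b_k=\Delta_kb$ and $w_l=\Delta_lw$. The commutator $[\Delta_j,b_k\cdot\na]w_l$ vanishes for $j>\max(k,l)+2$. It equals
\[
\int h_j(x-y)(b_k(y)-b_k(x))\cdot\na w_l(y)\,dy=\int\na h_j(x-y)\cdot(b_k(y)-b_k(x))\,w_l(y)\,dy .
\]
By Bernstein's inequality and the mean value theorem, its $L^p$ norm is at most
\[
C2^{\min(j,k,l)}\min\{\|b_k\|_\infty\|w_l\|_p,\ \|b_k\|_p\|w_l\|_\infty\}.
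\]
For $p=\infty$, the sum over $j$ of the first factor is at most $C(1+|k-l|)2^{-|k-l|/2}2^{k/2}2^{l/2}$, and Young's inequality gives the first estimate. For $p<\infty$, the sum over $j$ with weight $2^{2j/p}$ is at most $C2^{(2/p)\max(k,l)+\min(k,l)}$. We put the factor of higher frequency in $L^p$ and sum over $k,l$. This gives the second estimate. \qed

\section{Proof of Lemma \ref{unstable}}\label{appB}

The unitary change of variables $w(t,x)=t^{-1}W(\log t,x/t)$ turns the linear equation into $\pa_\tau W=\cL W$, where
\[
\cL=\cL_0+A^2K,\qquad\cL_0=1+x\cdot\na-\La,\qquad K=K(1).
\]
Below, $d,\ell,e,D$ are taken at $t=1$, and $L^2$ is complex. The semigroup of $\cL_0$ is
\[
\widehat{e^{\tau\cL_0}W}(\xi)=e^{-\tau}e^{-(1-e^{-\tau})|\xi|}\,\hat W(e^{-\tau}\xi).
\]
It is a contraction on $L^2$, and it maps $H^s$ to $H^{s+1/2}$ with norm at most $C(1+\tau^{-1/2})$ for $s\ge0$. All the operators commute with rotations. Let $L^2_m$ consist of the functions $f(r)e^{im\vartheta}$ in $L^2$, in polar coordinates.

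\textit{Step 1. $K$ has a positive eigenvalue.} On $L^2_0$ we have $K=0$, because radial fields are gradients. Let $m\ne0$ and $w\in L^2_m$, and let $\varphi=\La^{-1}w$. The angular part of the gradient gives
\be\label{hardy}
\|\varphi/r\|_2\le\|\na\varphi\|_2/|m|=\|w\|_2/|m| .
\ee
Since $\PP\na(\ell\varphi)=0$ for Schwartz $\varphi$, we have by density
\be\label{Dform}
Dw=\PP(we-\varphi\na\ell).
\ee
Thus $D$ is bounded from $L^2_m$ to the space $\mathcal H_m$ of $L^2$ fields $v=\na^\perp(\psi(r)e^{im\vartheta})$. Let $\cM v=\na\ell\cdot v=-im\,\pa_r\ell\,\psi e^{im\vartheta}/r$. The operator $\cM:\mathcal H_m\to L^2_m$ is compact. This follows from Rellich's theorem on annuli, since $\pa_r\ell$ tends to zero at $0$ and at $\infty$. Hence $K=\cM D$ is compact on $L^2_m$, and $D\cM$ is compact on $\mathcal H_m$.

For $\psi\in C_c^\infty(0,\infty)$, the identity $e=d\,\na\ell$ gives
\[
(D\cM v,v)=\int d\,|\cM v|^2\,dx-\|\La^{-1/2}\cM v\|_2^2 .
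\]
This is real, so $D\cM$ is self-adjoint. Take $m=2$ and $\psi\ne0$ supported in $(0,1)$. By \eqref{hardy} the last term is at most $\frac12\|\cM v\|_2^2$, and $d\ge1$, so the form is positive. Hence $D\cM v=\mu v$ for some $v\ne0$ and $\mu>0$. Then $\cM v\ne0$ and $K\cM v=\mu\cM v$.

\textit{Step 2. $\cL$ is strongly unstable.} We argue on $L^2_2$, as in \cite{Vi,ABC}. Let $\mathcal C\subset\{\operatorname{Re}z>\mu/2\}$ be a small circle around $\mu$ that avoids the spectrum of $K$. Let $\mathcal R_A(z)=(z-A^{-2}\cL_0)^{-1}$. On $\mathcal C$ these operators have norm at most $2/\mu$, and they converge strongly to $1/z$ as $A\to\infty$, uniformly in $z$. Since $K$ is compact, $\mathcal R_AK\to K/z$ in norm. Hence
\[
(z-A^{-2}\cL)^{-1}=(1-\mathcal R_AK)^{-1}\mathcal R_A\to(z-K)^{-1}
\]
strongly, uniformly on $\mathcal C$. The integral of the limit over $\mathcal C$ is nonzero. So for large $A$ the operator $A^{-2}\cL$ has spectrum inside $\mathcal C$. The growth bound $a$ of $e^{\tau\cL}$ on $L^2$ is therefore at least $A^2\mu/2$, and we take $A$ so large that $a\ge45$. By the definition of $a$, $\|e^{\tau\cL}\|\le Ce^{(a+1/4)\tau}$. This is the first assertion of the lemma.

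\textit{Step 3. The growth bound is attained.} We have $K=g\cdot|x|^{-1/2}D$, where $g=|x|^{1/2}\na\ell$ is continuous and vanishes at infinity. By \eqref{weighted}, $e^{s\cL_0}K$ is compact on $L^2$ for $s>0$. By Duhamel's formula, $e^{\tau\cL}-e^{\tau\cL_0}$ is compact. So the essential growth bound of $e^{\tau\cL}$ is at most $0$. When the growth bound of a strongly continuous semigroup exceeds its essential growth bound, it is the real part of an eigenvalue of the generator \cite[Corollary IV.2.11]{EN}. Thus $\cL W=\lambda W$ with $W\ne0$ and $\operatorname{Re}\lambda=a$. By rotation invariance we may take $W\in L^2_m$, and $m\ne0$ because $K=0$ on $L^2_0$.

All derivatives of $e$ are bounded, and $|\pa^\beta\na\ell|\le C_\beta/d$. By \eqref{hardy}, \eqref{Dform} and interpolation, $K$ is bounded on $L^2_m\cap H^s$ for $s\ge0$. The identity $W=A^2\int_0^\infty e^{-\lambda\tau}e^{\tau\cL_0}KW\,d\tau$ then gains half a derivative at each use. So $W\in H^\infty$. Let $\theta=\operatorname{Re}(t^{\lambda-1}W(x/t))$. Since $\int W^2=0$, we have $\|\theta(t)\|_2=t^a\|W\|_2/\sqrt2$. After normalization, $\theta$ has the stated properties. \qed

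\section{Proof of Proposition \ref{hprin}}\label{appC}

It suffices to find absolute constants $\kappa\in(0,1)$ and $C$ with the following property. For every solution $(\bar\rho,Q)$ of \eqref{relaxed} with $Q\ne0$, there is another solution $(\bar\rho+\theta,Q')$, where $\theta\in C(I;H^1)$ vanishes at the endpoints of $I$ and
\be\label{step}
\|\theta\|_{\V}\le C\|Q\|_{L^1}^{1/3},\qquad\|Q'\|_{L^1}\le(1-\kappa/2)\|Q\|_{L^1}.
\ee
Indeed, the iterates then converge in $C(I;L^2)\cap\V$, and the limit is a weak solution by \eqref{cubic}.

\textit{Step 1. A charge that propels itself.} The vector valued cubic form $f\mapsto\int J(f)\,dx$ is continuous on $L^3$. Up to a nonzero constant, its symmetrized symbol on $\xi_1+\xi_2+\xi_3=0$ is
\[
\sum_{i\ne j}\PP_{\xi_i}\frac{\xi_j}{|\xi_j|},
\]
where $\PP_\xi$ projects onto $\xi^\perp$. At $\xi_1=(1,0)$ and $\xi_2=(0,1)$ the symbol equals $(1-2^{-1/2})(1,1)\ne0$. So the associated symmetric trilinear form is not zero. Nonnegative test functions span a dense subspace of $L^3$. By polarization, there is $F\in C_c^\infty$ with $F\ge0$, $\int F=1$ and $\int FU(F)=b\,\omega$, where $b>0$ and $|\omega|=1$. We have
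\[
|U(F)-c_0\omega|\le c_0-\omega\cdot U(F)+|U(F)|^2/(2c_0).
\]
Fixing $c_0$ large, we obtain for some $\kappa\in(0,1)$
\be\label{gain}
\int F\,|U(F)-c_0\omega|\,dx\le(1-\kappa)c_0 .
\ee
By rotating $F$, we may take $\omega$ to be any unit vector. We write $F_r=r^{-2}F(\cdot/r)$ for the dilates of the rotated profile.

\textit{Step 2. Elementary fluxes.} Let $\epsilon\in(0,1)$. There are finitely many fields
\[
Q_i=a_i1_{I_i}(t)\,\omega_i\int_0^{l_i}F_{\epsilon l_i}(x-x_i-s\omega_i)\,ds,\qquad\|Q_i\|_{L^1}=a_i|I_i|l_i,
\]
with $a_i>0$ and with intervals $I_i\subset I$ that are pairwise equal or disjoint, such that
\[
\Big\|Q-\sum Q_i\Big\|_{L^1}\le\epsilon\|Q\|_{L^1},\qquad\sum\|Q_i\|_{L^1}\le(1+\epsilon)\|Q\|_{L^1}.
\]
To see this, approximate $Q$ by a field that is constant on finitely many cells of a space-time grid. On a cell where its direction is $\omega$, convolve it in space with the probability density $l^{-1}\int_0^lF_{\epsilon l}(\cdot-s\omega)ds$, with $l$ small. Then replace the convolution by a Riemann sum.

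\textit{Step 3. The perturbation.} Let $\eta=\|Q\|_{L^1}^{1/3}$, and let $n$ be large. The constants in $O(\cdot)$ may depend on everything except $n$. We fix $i$, partly drop it from the notation, and set
\[
m=a_i|I_i|/n,\qquad r=m/\eta,\qquad c=c_0m^2r^{-4},\qquad\sigma=\epsilon l .
\]
Let $\Pi^0=F_\sigma(\cdot-x_i)$ and $\Pi^1=F_\sigma(\cdot-x_i-l\omega)$, so that $\na\cdot Q_i=a_i1_{I_i}(\Pi^0-\Pi^1)$.

Divide $I_i$ into $n$ equal subintervals. In each of them reserve a window of length $l/c+2n^{-3}=O(n^{-2})$. For large $n$, the windows belonging to all the indices $i$ can be chosen disjoint. On a subinterval, let $\Pi(t)$ equal $\Pi^0$ before the window and $\Pi^1$ after it. Inside the window, $\Pi(t)$ does the following:
\begin{enumerate}
\item it passes linearly from $\Pi^0$ to $F_r(\cdot-x_i)$ in time $n^{-3}$;
\item it is translated with velocity $c\omega$ for time $l/c$;
\item it passes linearly from $F_r(\cdot-x_i-l\omega)$ to $\Pi^1$ in time $n^{-3}$.
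\end{enumerate}
Let $s(t)$ go linearly from $0$ to $1$ on the subinterval. We set
\[
\theta_i=m\big(\Pi(t)-(1-s(t))\Pi^0-s(t)\Pi^1\big)
\]
there, $\theta_i=0$ outside $I_i$, and $\theta=\sum\theta_i$. Then $\theta\in C(I;H^1)$ vanishes at the endpoints of $I$, has zero mean, and is supported in a ball independent of $n$.

Let $Q_i^*$ be a flux with $m\pa_t\Pi+\na\cdot Q_i^*=0$, equal to zero outside the windows. In phase (2) we take $Q_i^*=c\omega m\Pi$. For phases (1) and (3), note that
\[
F_r-F_\sigma=\na\cdot\int_r^\sigma\frac x{r'}F_{r'}\,dr',
\]
and that the last integral has $L^1$ norm at most $C\sigma$. So these phases contribute at most $Cnm\sigma=C\epsilon\|Q_i\|_{L^1}$ to $\|Q_i^*\|_{L^1}$. By construction,
\be\label{thetaeq}
\pa_t\theta=\na\cdot\sum(Q_i-Q_i^*).
\ee

Write $\theta=\theta^b+\theta^c$, where $\theta^b=m\Pi$ during each phase (2) and $\theta^b=0$ at other times. Outside phases (1) and (3), $\theta^c$ is $O(1/n)$ in $H^1$. Those phases have total length $O(n^{-2})$, and during them $\|\theta^c\|_3^3+\|\La^{1/2}\theta^c\|_2^2=O(n)$. Hence $\theta^c\to0$ in $L^3_{t,x}$ and in $L^2(I;\dot H^{1/2})$. Since the windows are disjoint and $\|mF_r\|_2=C\eta$,
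\[
\|\theta\|_{L^\infty(I;L^2)}\le C\eta+O(1/n),\qquad
\|\La^{1/2}\theta^b\|^2_{L^2(I;L^2)}=C\sum_in\,\frac lc\,\frac{m^2}{r^3}=\frac C\eta\sum_i\|Q_i\|_{L^1}\le C\eta^2 .
\]
This proves the first bound in \eqref{step} for large $n$.

\textit{Step 4. The new flux.} By \eqref{thetaeq} and $\La=-\na\cdot R$, the function $\bar\rho+\theta$ obeys \eqref{relaxed} with
\[
Q'=\Big(Q-\sum Q_i\Big)+\Big(\sum Q_i^*-J(\theta^b)\Big)+\big(J(\bar\rho)+J(\theta^b)-J(\bar\rho+\theta)\big)+R\theta .
\]
The first term has $L^1$ norm at most $\epsilon\|Q\|_{L^1}$.

During a phase (2), \eqref{gain} and scaling give $\|Q_i^*-J(\theta^b)\|_1\le(1-\kappa)cm$. For each $i$ these phases last $nl/c$ in total. So the second term has norm at most $(1-\kappa+C\epsilon)\sum\|Q_i\|_{L^1}$.

The third term tends to zero in $L^1$ by \eqref{cubic}. Indeed, $\theta^c\to0$ in $L^3$, while $\theta^b$ is bounded in $L^3$ and is supported in a set of times of measure $O(1/n)$. On that set the $L^3$ norm of $\bar\rho$ tends to zero.

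Finally, $\theta(t)$ has zero mean and fixed compact support, so $\|R\theta(t)\|_1=O(\|\theta(t)\|_2)$. Hence $\|R\theta\|_{L^1}=O(1/n)$. Choosing $\epsilon$ small and then $n$ large gives the second bound in \eqref{step}. \qed

\end{document}
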